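\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{note}{Note}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title{H\"older stability of quantitative photoacoustic tomography\\
with partial data: a proof by one energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the optical coefficients in photoacoustic tomography (PAT)
when the absorbed energy is known only near a piece of the boundary.
Triki and Xue showed that this problem is H\"older stable, with an explicit exponent,
by means of a Carleman inequality with two large parameters.
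We give a short proof in which one weighted equation is multiplied by a radial
derivative and integrated. No result on unique continuation is quoted, and no cut-off
function is needed. The argument also gives a better exponent, that of Hadamard's
three-circles theorem, which tends to $1$ as the region of reconstruction shrinks to the
boundary.
\end{abstract}

\section{Introduction}

In PAT a tissue is illuminated by a pulse of light, and the ultrasound emitted as the light
is absorbed is recorded at its surface. An acoustic inversion first converts these records
into a map $H(x)$ of the absorbed energy. An optical inversion, which is our subject, then
converts $H$ into the diffusion coefficient $D(x)$ and the absorption coefficient $\mu(x)$
\cite{BU,BR}. In a bounded domain $\Omega\subset\mathbb{R}^n$, the light intensity produced
by an illumination $g$ solves
\begin{equation}\label{eq:diffusion}
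\left\{\begin{array}{ll}
-\dv(D\nabla u)+\mu u=0 & \text{in }\Omega,\\
u=g & \text{on }\partial\Omega,
\end{array}\right.
\end{equation}
and $H=\mu u$ when the Gr\"uneisen coefficient equals $1$.

\vskip .3cm
Light penetrates tissue poorly, so $H$ can be trusted only near the illuminated part of the
surface. The loss of stability with depth was quantified for layered media in \cite{RT}.
Illuminations supported on a part of the boundary were treated in \cite{CY}, and a
reconstruction based on expansions at small depth was recently proposed in \cite{BKT}.
The work closest to ours is that of Triki and Xue \cite{TX}. Their main result
\cite[Theorem 2.3]{TX} is that data in a region adjacent to the boundary determine $D$ in a
smaller such region with H\"older stability. They reduce the question to a Cauchy problem
for $\sqrt D$. To treat it they quote a Carleman inequality, localize with a cut-off
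function, and minimize over the large parameter in two cases. They then study the exponent
by Taylor expansions in order to make the constant uniform.

\vskip .3cm
In this paper we keep their reduction, which is derived again in Section~\ref{sec:local},
and replace the whole analysis of the Cauchy problem by the identity \eqref{eq:energy} of
Section~\ref{sec:cauchy}. The stability of $D$ and $\mu$ follows in Section~\ref{sec:Dmu},
under slightly weaker hypotheses and with a larger exponent. The only theorem we quote is
the Schauder estimate for the direct problem, which \cite{TX} also uses. One square is
missing from the statement printed in \cite{TX}, although it is present in the proof given
there. Note~\ref{note:square} shows that in general it has to be restored.

\vskip .3cm
The ingredients of the argument are classical. The radial multiplier goes back to Rellich
\cite{Re}. Our weight $|x-x_0|^{-\tau}$ comes from the limiting Carleman weight of Kenig,
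Sj\"ostrand and Uhlmann \cite{KSU}, which becomes linear on a cylinder \cite{DKSU}; see
\cite{LL} for an elementary treatment of general limiting weights. For linear weights,
Bukhgeim and Uhlmann \cite{BkU} absorb a bounded potential by applying a Poincar\'e
inequality to the first order part of the conjugated operator, and we borrow this idea.
Extending a solution across the surface that carries its Cauchy data is also standard
\cite{ARRV}. Our observation is that these simple devices suffice for the theorem of
\cite{TX}, provided that the boundary term on the outer sphere is kept rather than cut off.

\section{Local stability estimate}\label{sec:local}

Throughout, $\Omega$ is a bounded domain of class $C^{3,1}$. Let $u_1,\dots,u_{n+1}$ solve
\eqref{eq:diffusion} with illuminations $g_1,\dots,g_{n+1}$, and let $H_j=\mu u_j$. In a
region where $u_1>0$, put
\[
\sigma=Du_1^2,\qquad v_j=\frac{u_{j+1}}{u_1}=\frac{H_{j+1}}{H_1},\quad j=1,\dots,n.
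\]
The following two computations are those of \cite{TX}; see also \cite{BU,BR}.

First, the field $\sigma\nabla v_j=u_1D\nabla u_{j+1}-u_{j+1}D\nabla u_1$ has zero
divergence by \eqref{eq:diffusion}. Hence
\begin{equation}\label{eq:sigma}
M\,\nabla\ln\sigma=-N,
\end{equation}
where $M$ is the matrix with rows $(\nabla v_j)^T$ and $N$ is the vector with entries
$\Delta v_j$. Both are determined by the data.

Second, we take the divergence of
$D\nabla u_1=\sqrt D\,\nabla\sqrt\sigma-\sqrt\sigma\,\nabla\sqrt D$ and obtain
$H_1=\sqrt D\,\Delta\sqrt\sigma-\sqrt\sigma\,\Delta\sqrt D$. Together with $\mu=H_1/u_1$,
this gives
\begin{equation}\label{eq:D}
-\Delta\sqrt D+q\sqrt D=f,\qquad \mu=f\sqrt D,
\end{equation}
where
\begin{equation}\label{eq:qf}
q=\frac{\Delta\sqrt\sigma}{\sqrt\sigma}
 =\tfrac12\Delta\ln\sigma+\tfrac14|\nabla\ln\sigma|^2,
\qquad f=\frac{H_1}{\sqrt\sigma}.
\end{equation}
Where $M$ is invertible, $q$ and $f$ are therefore computed from the data and the boundary
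values of $D$. It remains to continue $\sqrt D$ from the boundary.

\subsection{H\"older stability for the Cauchy problem}\label{sec:cauchy}

We use the geometry of \cite{TX}. Let $B(x_0,\rho)$ be an open ball which is disjoint from
$\Omega$ and touches $\partial\Omega$. Fix $r_0>0$ and write
\[
R=\rho+r_0,\qquad B=B(x_0,R),\qquad \Omega(d)=\Omega\cap B(x_0,\rho+d),\qquad
\Gamma=\partial\Omega\cap\partial\Omega(r_0).
\]
Thus $\Gamma$ contains $\partial\Omega\cap B$. Our exponent at depth $d\in(0,r_0)$ is
\begin{equation}\label{eq:alpha}
\alpha(d)=1-\frac{\ln(1+d/\rho)}{T},\qquad\text{where } T=\ln(1+r_0/\rho).
\end{equation}

\begin{theorem}\label{thm:cauchy}
Let $K>0$ and $0\le\varepsilon\le1$. Suppose that $z\in C^2(\overline\Omega)$ satisfies
$z=|\nabla z|=0$ on $\Gamma$ and
\begin{equation}\label{eq:ineq}
|\nabla z|\le K,\qquad |\Delta z|\le K(|z|+\varepsilon)\qquad\text{in }\Omega(r_0).
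\end{equation}
Then, with a constant $C$ depending only on $n,\rho,r_0$ and $K$,
\[
\|z\|_{L^2(\Omega(d))}\le C\varepsilon^{\alpha(d)}\qquad\text{for all } 0<d<r_0.
\]
\end{theorem}

\begin{proof}
We may assume that $\varepsilon>0$, since the case $\varepsilon=0$ follows in the limit.
Extend $z$ by zero to $B\setminus\Omega$. As $z$ and $\nabla z$ vanish on
$\partial\Omega\cap B$, the extension belongs to $C^{1,1}(\overline B)$. It vanishes on
$B(x_0,\rho)$ and satisfies \eqref{eq:ineq} almost everywhere in $B$.

Let $S$ be the unit sphere, with gradient $\nabla_S$ and Laplacian $\Delta_S$ (both zero if
$n=1$). Let $Q=(0,T)\times S$, and let $\|\cdot\|$ be the norm of $L^2(Q,dt\,d\omega)$. For
$\tau\ge1$ define
\[
w(t,\omega)=e^{-\tau t}\,z(x_0+\rho e^t\omega),\qquad (t,\omega)\in\overline Q.
\]
In these coordinates $|x-x_0|^2\Delta=\partial_t^2+(n-2)\partial_t+\Delta_S$. So the
function $F=e^{-\tau t}|x-x_0|^2\Delta z$ satisfies
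\[
w_{tt}+(2\tau+n-2)\,w_t+\tau(\tau+n-2)\,w+\Delta_Sw=F,
\qquad |F|\le KR^2(|w|+\varepsilon).
\]
We multiply the equation by $w_t$ and integrate by parts over $Q$, which is allowed because
the first derivatives of $w$ are Lipschitz. Since $w$ and these derivatives vanish at $t=0$,
\begin{equation}\label{eq:energy}
(2\tau+n-2)\|w_t\|^2
+\frac12\int_S\Big[w_t^2+\tau(\tau+n-2)w^2-|\nabla_Sw|^2\Big]_{t=T}\,d\omega
=\int_QFw_t\,dt\,d\omega .
\end{equation}
The only negative term on the left is controlled by
$|\nabla_Sw(T,\cdot)|\le KRe^{-\tau T}$. Moreover $\|w\|\le T\|w_t\|$, because
$w(0,\cdot)=0$. As $2\tau+n-2\ge\tau$, the Cauchy--Schwarz inequality gives
\[
\tau\|w_t\|^2\le C_0\big(\|w_t\|^2+\varepsilon^2+e^{-2\tau T}\big),
\]
where $C_0$ depends only on $n,\rho,r_0$ and $K$.

Now take $\tau=C_0+1+T^{-1}\ln(1/\varepsilon)$. Then $e^{-\tau T}\le\varepsilon$, so that
$\|w_t\|^2\le2C_0\varepsilon^2$ and $\|w\|\le C\varepsilon$. On $\Omega(d)$ we have
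$0\le t\le(1-\alpha(d))T$, and hence
$e^{\tau t}\le e^{(C_0+1)T}\varepsilon^{\alpha(d)-1}$. Since $z=e^{\tau t}w$ and
$dx\le R^n\,dt\,d\omega$, we conclude that
\[
\|z\|_{L^2(\Omega(d))}\le C\varepsilon^{\alpha(d)-1}\|w\|\le C\varepsilon^{\alpha(d)}.
\qedhere
\]
\end{proof}

\subsection{H\"older stability for the recovery of $D$ and $\mu$}\label{sec:Dmu}

Fix $\kappa>1$ and illuminations $g_1,\dots,g_{n+1}\in C^{3,1}(\partial\Omega)$. The
admissible coefficients are those of \cite{TX}:
\[
\mathcal C=\big\{(D,\mu)\ :\ D,\mu>\kappa^{-1}\text{ on }\overline\Omega,\quad
\|D\|_{C^{2,1}(\overline\Omega)},\ \|\mu\|_{C^3(\overline\Omega)}<\kappa\big\}.
\]
We need the following fact from Schauder theory
\cite[Theorems 3.7, 6.14, 6.19 and Problem 6.2]{GT}. If $(D,\mu)\in\mathcal C$,
$p\in C^{1,1/2}(\overline\Omega)$ and $g\in C^{3,1/2}(\partial\Omega)$, then the equation
$-\dv(D\nabla u)+\mu u=p$ has exactly one solution $u\in C^{3,1/2}(\overline\Omega)$ with
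boundary value $g$, and
\begin{equation}\label{eq:schauder}
\|u\|_{C^{3,1/2}(\overline\Omega)}\le C(n,\Omega,\kappa)
\big(\|p\|_{C^{1,1/2}(\overline\Omega)}+\|g\|_{C^{3,1/2}(\partial\Omega)}\big).
\end{equation}

\vskip .3cm
Let $(D,\mu),(D',\mu')\in\mathcal C$ be probed with the same illuminations. A prime marks
the quantities attached to the second pair. We assume that
\begin{equation}\label{eq:H1}
D=D'\quad\text{and}\quad\partial_\nu D=\partial_\nu D'\qquad\text{on }\Gamma,
\end{equation}
and that, for some $c>1$ and with $\|\cdot\|_F$ the Frobenius norm,
\begin{equation}\label{eq:H2}
H_1,\,H_1'>c^{-1},\qquad M\text{ is invertible},\qquad \|M^{-1}\|_F\le c
\qquad\text{on }\overline{\Omega(r_0)}.
\end{equation}
These conditions follow from the hypotheses of \cite[Theorem 2.3]{TX}. The error in the
data, which need not be small, is
\[
\varepsilon=\Big(\sum_{j=1}^{n+1}\|H_j-H_j'\|^2_{C^3(\overline{\Omega(r_0)})}\Big)^{1/2}.
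\]
From here on, $C$ denotes constants that depend only on $n,\Omega,\rho,r_0,\kappa,c$ and
$\max_j\|g_j\|_{C^{3,1}(\partial\Omega)}$. The next lemma is a condensed form of
\cite[Lemma 2.1]{TX}, and its proof rests on the same idea.

\begin{lemma}\label{lem:qf}
Under \eqref{eq:H1} and \eqref{eq:H2}, we have
\[
|q|+|f|\le C,\qquad |q-q'|+|f-f'|\le C\varepsilon\qquad\text{in }\Omega(r_0).
\]
\end{lemma}

\begin{proof}
All norms are taken over $\overline{\Omega(r_0)}$, where $u_1,u_1'>(c\kappa)^{-1}$. By
\eqref{eq:schauder}, the functions $H_j,H_j'$ are bounded by $C$ in $C^3$, and
$\ln\sigma,\ln\sigma'$ are bounded by $C$ in $C^2$. In view of \eqref{eq:qf}, this proves
the first bound and reduces the second to $\|\ell\|_{C^2}\le C\varepsilon$, where
$\ell=\ln\sigma-\ln\sigma'$.

The quotient rule gives $\|v_j\|_{C^3}\le C$ and $\|v_j-v_j'\|_{C^3}\le C\varepsilon$. Also
$\|M^{-1}\|_{C^1}\le C$, because $\partial_iM^{-1}=-M^{-1}(\partial_iM)M^{-1}$. Subtracting
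the two copies of \eqref{eq:sigma}, we find
\[
\nabla\ell=-M^{-1}\big[N-N'+(M-M')\nabla\ln\sigma'\big],
\qquad\text{so that}\qquad \|\nabla\ell\|_{C^1}\le C\varepsilon .
\]
On $\Gamma$ we have $\sigma=Dg_1^2=\sigma'$, that is, $\ell=0$. The segment from a point
$x\in\Omega(r_0)$ to $x_0$ lies in $B$, so it first leaves $\Omega(r_0)$ at a point of
$\Gamma$. Integrating $\nabla\ell$ up to that point gives $|\ell(x)|\le C\varepsilon$.
\end{proof}

We can now prove the main theorem. For $\theta\in(0,1)$, $r\in(0,r_0]$ and $\lambda_0>0$,
the exponent of Triki and Xue is
\[
\gamma(r)=\frac{\big((\rho+r)^{2\lambda_0}-(\rho+\theta r)^{2\lambda_0}\big)\rho^{2\lambda_0}}
{\big((\rho+r)^{2\lambda_0}-\rho^{2\lambda_0}\big)(\rho+\theta r)^{2\lambda_0}} .
\]
In \cite{TX}, $\lambda_0$ is a sufficiently large constant supplied by the Carleman
inequality. Here it is arbitrary.

\begin{theorem}\label{thm:main}
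Let $(D,\mu),(D',\mu')\in\mathcal C$ satisfy \eqref{eq:H1} and \eqref{eq:H2}. Then
\begin{equation}\label{eq:main}
\|D-D'\|_{L^2(\Omega(d))}\le C\varepsilon^{\alpha(d)}\qquad\text{for all }0<d<r_0.
\end{equation}
Moreover $\gamma(r)<\alpha(\theta r)$, and
\begin{equation}\label{eq:TX}
\|D-D'\|^2_{L^2(\Omega(\theta r))}\le
C\Big(\sum_{j=1}^{n+1}\|H_j-H_j'\|^2_{C^3(\overline{\Omega(r_0)})}\Big)^{\gamma(r)} .
\end{equation}
The constants do not depend on $d$, $r$, $\theta$ or $\lambda_0$.
\end{theorem}

\begin{proof}
Both left-hand sides are bounded by $C$, so we may assume that $\varepsilon\le1$. The
function $z=\sqrt D-\sqrt{D'}$ is bounded by $C$ in $C^2(\overline\Omega)$. By
\eqref{eq:H1}, $z$ and $\nabla z$ vanish on the relatively open set $\partial\Omega\cap B$,
which is all that the proof of Theorem~\ref{thm:cauchy} uses of the boundary condition. By
\eqref{eq:D} and Lemma~\ref{lem:qf},
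\[
|\Delta z|=\big|qz+(q-q')\sqrt{D'}-(f-f')\big|\le C(|z|+\varepsilon)
\qquad\text{in }\Omega(r_0).
\]
Hence $\|z\|_{L^2(\Omega(d))}\le C\varepsilon^{\alpha(d)}$. This is \eqref{eq:main}, since
$|D-D'|\le2\sqrt\kappa\,|z|$.

To compare the exponents, put $t_1=\ln(1+\theta r/\rho)$ and $t_2=\ln(1+r/\rho)\le T$. As
$\sinh$ is convex on $[0,\infty)$ and vanishes at $0$,
\begin{equation}\label{eq:compare}
\gamma(r)=\frac{e^{-2\lambda_0t_1}-e^{-2\lambda_0t_2}}{1-e^{-2\lambda_0t_2}}
=e^{-\lambda_0t_1}\,\frac{\sinh\lambda_0(t_2-t_1)}{\sinh\lambda_0t_2}
\le e^{-\lambda_0t_1}\Big(1-\frac{t_1}{t_2}\Big).
\end{equation}
The last expression is smaller than $1-t_1/T=\alpha(\theta r)$. Squaring \eqref{eq:main}
with $d=\theta r$ now gives \eqref{eq:TX}.
\end{proof}

The absorption coefficient needs no further work.

\begin{corollary}\label{cor:mu}
Under the hypotheses of Theorem~\ref{thm:main}, the estimates \eqref{eq:main} and
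\eqref{eq:TX} also hold with $\mu-\mu'$ in place of $D-D'$.
\end{corollary}

\begin{proof}
Again we may assume that $\varepsilon\le1$. By \eqref{eq:D} and Lemma~\ref{lem:qf},
$|\mu-\mu'|=|fz+(f-f')\sqrt{D'}|\le C(|z|+\varepsilon)$ in $\Omega(r_0)$. It remains to use
the bound on $z$ just proved and $\varepsilon\le\varepsilon^{\alpha(d)}$.
\end{proof}

The proofs are complete. The two notes below only compare our statement with that of
\cite{TX}.

\begin{note}\label{note:limit}
By \eqref{eq:alpha}, $\alpha(d)$ increases to $1$ as $d\downarrow0$. It is shown in
\cite{TX}, for small $r$, that $\gamma(r)$ increases to $1-\theta$ as $r\downarrow0$. This
can be seen directly, and for all $r$. With $G(r)=1-(1+r/\rho)^{-2\lambda_0}$ we have
\[
1-\gamma(r)=\frac{G(\theta r)}{G(r)}
=\frac1{G(r)}\int_0^r\theta\Big(\frac{\rho+s}{\rho+\theta s}\Big)^{2\lambda_0+1}dG(s),
\]
which is an average over $(0,r)$ of an increasing function equal to $\theta$ at $s=0$.
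\end{note}

\begin{note}\label{note:square}
In \cite[Theorem 2.3 and Corollary 2.1]{TX} the norm on the left is printed without a
square, whereas the proof given there bounds the squared norm, as in \eqref{eq:TX}. Read
literally, the printed theorem would say that
\begin{equation}\label{eq:literal}
\|D-D'\|_{L^2(\Omega(\theta r))}\le C\varepsilon^{2\gamma(r)}.
\end{equation}
This is false whenever $\gamma(r)>1/2$, and so for $\theta<1/2$ and small $r$. Indeed, start
from a pair $(D,\mu)$ whose data satisfy the hypotheses, and take $\mu'=\mu$ and
$D'=D+h\phi$ with $0\ne\phi\in C_c^\infty(\Omega(\theta r))$. Applying \eqref{eq:schauder}
to $u_j'-u_j$, with $p=h\dv(\phi\nabla u_j')$ and $g=0$, gives $\varepsilon=O(h)$ as
$h\downarrow0$. The hypotheses therefore persist for small $h$, while the left side of
\eqref{eq:literal} equals $h\|\phi\|_{L^2}$.

For the remaining values $\theta\ge1/2$, our estimate yields even \eqref{eq:literal}, for
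all $r\le r_0$, once the large constant $\lambda_0$ satisfies $\lambda_0T\ge\ln4$. To see
this put $y=t_1/T$. Concavity of the logarithm gives $t_1\ge\theta t_2\ge t_2/2$, so
\eqref{eq:compare} implies
\[
2\gamma(r)\le4^{-y}\min\{1,\,2(1-y)\}\le1-y=\alpha(\theta r).
\]
The second inequality uses $4^{-y}\le1-y$ for $0\le y\le1/2$, and $4^{-y}\le1/2$ for
$y\ge1/2$. The same conclusion holds for $\mu$.
\end{note}

\section{Conclusion}

The local H\"older stability of quantitative PAT follows from the linear system
\eqref{eq:sigma} and the single identity \eqref{eq:energy}. The constant is uniform in the
region of reconstruction, and the exponent tends to $1$ at the boundary. This exponent is
the one in Hadamard's three-circles theorem. It is optimal in the three-ball inequality for
harmonic functions (see \cite{BNO} for $n=2,3$), but we do not claim that it is optimal for
PAT.

\vskip .3cm
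The proof is short because the Cauchy problem that arises here has the Laplacian as its
principal part and has zero Cauchy data. The auxiliary estimate \cite[Theorem 2.2]{TX}
allows a variable principal coefficient and nonzero Cauchy data. That generality is not
needed for the inverse problem, and we have neither used nor reproved it.

\end{document}
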